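\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cC}{\mathcal{C}}

\title{Unitary Summation of Inelastic Final State Interactions\\
in $B\to PP$ Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inelastic final state interactions (FSI) in $B\to PP$ decays are summed to all
orders in an ensemble of exactly unitary, symmetric $S$-matrices with quark-line
structure and any number of channels. The means and covariances of the decay
amplitudes are obtained exactly. $SU(3)_F$ may be broken, and tree and penguin
operators need not populate the intermediate states in the same proportions. The
three complex FSI parameters of the first-order description, which were left
free, become Gaussian variables whose variances are related through elastic meson
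scattering. The parameter that generates the up penguin has the same variance as
the one that generates $B^0_d\to K^+K^-$. The parameter that generates the
color-suppressed amplitude is estimated to be three to five times larger. The
measured annihilation rates then fix the typical size of FSI and suggest
$|C/T|\sim0.5-0.8$, in the range needed for $B^0_d\to\pi^0\pi^0$.
\end{abstract}

\section{Introduction}

Penguin amplitudes in charmless $B$ decays can test the Standard Model only to
the extent that rescattering is understood, since rescattering produces the same
topologies. At the $B$ mass it is mostly inelastic \cite{DGPS}.

\.Zenczykowski \cite{Z}, building on work with {\L}ach \cite{LZ}, reduced the sum
over all inelastic states in $B\to PP$ ($P$ a pseudoscalar meson) to three
complex parameters. Of these, $u_R$ turns a tree into a penguin, $d_R$ produces
annihilation and exchange, and $c_R$ mixes the tree and color-suppressed
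amplitudes. That treatment is of first order in FSI and does not impose
unitarity. It assumes that all short-distance (SD) amplitudes populate the
intermediate states in the same proportions, and it leaves the three parameters
unrelated. As $B^0_d\to K^+K^-$ involves $d_R$ alone, Ref.~\cite{Z} concluded that
this decay does not measure the size of FSI, in contrast to Ref.~\cite{GR}.

Exactly unitary treatments with flavor structure keep only a few two-body
channels. They include the quasi-elastic schemes of Smith \cite{Smith} and Chua
\cite{Chua}, and a recent calculation for $B\to D\bar D$ \cite{Hu}. Chua explains
the large $\pi^0\pi^0$ rate by exchange rescattering of fitted strength. Gronau,
London and Rosner \cite{GLR} take the size of rescattering-induced amplitudes
from $B$ decay data. Many channels have been treated statistically by Suzuki and
Wolfenstein \cite{SW} and in Ref.~\cite{RS}. These works estimate typical strong
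phases but do not relate different quark diagrams. The closest precursor of our
approach is Ref.~\cite{Z00}, where unitarity and Regge exchange are used to
estimate the summed effect of many intermediate states, treated as a correction.

Here we combine exact unitarity, an arbitrary number of channels and quark-line
structure, and solve the resulting model. The main results are the covariance
formula (\ref{cov}), the all-order law (\ref{param})--(\ref{var}) of the FSI
parameters, and the relations (\ref{main}) between them. They are exact
consequences of a statistical hypothesis about strong rescattering, stated in the
next section. The hypothesis itself is not derived from QCD.

\section{Unitary description of FSI}

The description has four ingredients.

First, the $J=0$ channels span a space $\Lambda\otimes V$. The flavor space $V$
has the basis $|i\bar j;m\bar n\rangle$, an ordered pair of $q\bar q$ nonets. The
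label space $\Lambda$, of dimension $L$, carries all other properties of the two
systems, which may be mesons or many-body states. The exchange $\tau$ of the two
systems and charge conjugation $\cC$ act on both factors, with
\begin{equation}
\tau_V|i\bar j;m\bar n\rangle=|m\bar n;i\bar j\rangle,\qquad
\cC_V|i\bar j;m\bar n\rangle=|j\bar i;n\bar m\rangle .
\end{equation}
They generate the group $\mathcal G=\{1,\tau,\cC,\tau\cC\}$ of real symmetric
matrices $g=g_\Lambda\otimes g_V$. The four joint eigenspaces in $\Lambda$ are
given the same dimension $\ell=L/4$, so $\operatorname{Tr}g_\Lambda=0$ for
$g\ne1$. The $PP$ label $|0\rangle$ is even under $\mathcal G$. A final state is
$|0\rangle\otimes|f\rangle$ with $|f\rangle=|P_1;P_2\rangle+|P_2;P_1\rangle$.

Second, for each CKM factor the SD amplitudes form a real vector
$w=\sum_Y\eta_Y\otimes v_Y$. For the transition $\bar b\to\bar x$ ($x=d,s$) with
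spectator $q$, the tree, color-suppressed and penguin sources are
\begin{equation}
v_T=|u\bar x;q\bar u\rangle,\qquad v_C=|u\bar u;q\bar x\rangle,\qquad
v_P=\sum_l|l\bar x;q\bar l\rangle .
\label{sources}
\end{equation}
Other sources, such as electroweak penguins, may be added. The profiles
$\eta_Y\in\Lambda$ are arbitrary. In Ref.~\cite{Z} they are all parallel.

Third, FSI act through a unitary matrix $U$ commuting with $\mathcal G$:
\begin{equation}
W=Uw,\qquad S=UU^T .
\end{equation}
Then $S$ is unitary and symmetric, the inclusive rate is unchanged, and Watson's
relation $W=SW^*$ holds exactly. Since $U$ commutes with $\tau$, the part of $w$
that violates Bose symmetry does not contribute.

Fourth, $U$ is a product of many small independent rescatterings. Each has a
definite quark-line type, given by a real symmetric matrix $\Gamma_\alpha$ on $V$,
and is otherwise random. With $U=1$ at $z=0$, we take the It\^o equation
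\begin{equation}
dU=\left(i\,dH-\tfrac12D\,dz\right)U,\qquad
dH=\frac12\sum_\alpha\sqrt{\kappa_\alpha(z)}\sum_{g\in\mathcal G}
g\,(dB_\alpha\otimes\Gamma_\alpha)\,g .
\label{sde}
\end{equation}
The $B_\alpha$ are independent Hermitian Brownian matrices on $\Lambda$, with
$dB_{ab}\,dB_{cd}=\delta_{ad}\delta_{bc}\,dz/L$. The matrix $D$ is defined by
$dH^2=D\,dz$, which gives $d(U^\dagger U)=0$. Thus every member of the ensemble is
unitary. This is Dyson's Brownian motion \cite{Dyson} with flavor added. The
$\Gamma_\alpha$ commute with isospin and may break $SU(3)_F$ in any way.

\section{Summation over intermediate states}

Write $\tr M=L^{-1}\operatorname{Tr}_\Lambda M$, which is an operator on $V$, and
\begin{equation}
\Phi(m)=\frac14\sum_{\alpha,g}\kappa_\alpha\,\Gamma_\alpha^g\,m\,\Gamma_\alpha^g ,
\qquad \Gamma^g_\alpha=g_V\Gamma_\alpha g_V .
\end{equation}
We shall find that $D=\Phi(1)$. Define the matrix $\bar U$ on $V$ and the linear
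maps $\mathcal T$, $\mathcal K$ by
\begin{equation}
\frac{d\bar U}{dz}=-\tfrac12D\bar U,\qquad
\frac{d\mathcal T(m)}{dz}=\Phi(\mathcal T(m))-\tfrac12\{D,\mathcal T(m)\},\qquad
\mathcal K(m)=\mathcal T(m)-\bar Um\bar U^\dagger ,
\label{lind}
\end{equation}
with $\bar U=1$ and $\mathcal T(m)=m$ at $z=0$. The second equation has the
Lindblad form \cite{Lindblad} and involves flavor only.

Let $W_f$ and $W'_{f'}$ be the amplitudes produced by two SD vectors $w$ and $w'$,
and let $\delta W=W-\E W$. Then, for every $L$ and to all orders in FSI,
\begin{equation}
\E W_f=\langle0,f|\bar U|w\rangle,\qquad
\E\,\delta W_f\,\delta W'^{*}_{f'}=\sum_{k\in\mathcal G}
\langle f|\,\mathcal K\big(\tr(|w\rangle\langle w'|k)\big)\,k_V|f'\rangle .
\label{cov}
\end{equation}
The inelastic states enter only through four inclusive sums of SD amplitudes.
This is an analogue of the Hauser--Feshbach formula \cite{HF} that keeps the
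interference between flavor channels.

To derive (\ref{cov}), note that
$(dB\otimes\Gamma)M(dB\otimes\Gamma)=\Gamma\,\tr(M)\,\Gamma\,dz$ for any operator
$M$. In $dH\,M\,dH$ write the two group elements as $g$ and $kg$, and use
$\tr(gMkg)=g_V\tr(Mk)g_V$. This gives
\begin{equation}
dH\,M\,dH=\sum_k\Phi\big(\tr(Mk)\big)\,k\;dz .
\label{ito}
\end{equation}
For $M=1$ only $k=1$ survives, so $D=\Phi(1)$, which commutes with $\mathcal G$.
Averaging (\ref{sde}) gives $\E U=\bar U$. By (\ref{ito}), $Q=\E\,UMU^\dagger$
obeys
\begin{equation}
\frac{dQ}{dz}=\sum_k\Phi(m_k)\,k-\tfrac12\{D,Q\},\qquad m_k=\tr(Qk).
\label{Q}
\end{equation}
Multiply by $k$ and apply $\tr$. Since $\tr(k'k)=\delta_{kk'}$, each $m_k$ obeys
the Lindblad equation, so $m_k=\mathcal T(\tr(Mk))$. The remainder
$Q-\sum_km_kk$ then evolves under $-\frac12\{D,\cdot\}$ alone, that is, by
conjugation with $\bar U$. Hence
\begin{equation}
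Q=\bar UM\bar U^\dagger+\sum_k\mathcal K\big(\tr(Mk)\big)\,k .
\end{equation}
Setting $M=|w\rangle\langle w'|$ and using $k_\Lambda|0\rangle=|0\rangle$ gives
(\ref{cov}).

Now let $L\to\infty$, keeping the SD amplitudes into $PP$ and the mean SD strength
per channel fixed. Two further results hold in this limit:
\begin{itemize}
\item[(i)] the $PP$ block of $S$ tends to the nonrandom matrix $\bar U\bar U^T$;
\item[(ii)] the $\delta W_f$ become jointly Gaussian and circular, that is, with
uniformly distributed common phase.
\end{itemize}

Write $\Lambda=\mathbb C^\ell\otimes\mathbb C^4$, with basis $e_0,e_1,\dots$ in
the first factor and $|0\rangle$ lying along $e_0$. The matrices $U$, $S$ and
$UMU^\dagger$, with $M$ bounded, have norms bounded uniformly in $L$. For unit
vectors, $|\langle\alpha|dH|\beta\rangle|^2\le{\rm const}\cdot dz/L$. The
martingale part of each of their matrix elements therefore has variance $O(1/L)$.
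Their drifts are linear and close on finitely many quantities:
\begin{itemize}
\item For $U$ the drift is $-\frac12DU$, which closes on the $e_0e_0$ block.
\item For $S$ it is $-\frac12\{D,S\}+O(1/L)$, because $dB\,M\,dB^T=M^Tdz/L$ for
$M$ acting on $\Lambda$.
\item For $UMU^\dagger$ it is given by (\ref{Q}), which closes on the $e_0e_0$
block and the $m_k$.
\end{itemize}
By Gronwall's inequality, these quantities differ from the solutions of the drift
equations by $O(L^{-1/2})$ in root mean square. This proves (i).

For (ii), a rotation fixing $e_0$ brings any finite set of SD vectors to the form
\begin{equation}
w=e_0\otimes y_0+\sqrt\ell\sum_{j=1}^ne_j\otimes y_j ,\qquad
y_j\in\mathbb C^4\otimes V ,
\end{equation}
with $n$ independent of $\ell$. The limit is taken at fixed $y_j$. The ensemble is
invariant under $U\to O^\dagger UO$ for any unitary $O$ on $\mathbb C^\ell$ that
fixes $e_0$. Taking $O$ Haar distributed, the $W_f$ have the same joint law as
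\begin{equation}
\langle0,f|U|e_0\otimes y_0\rangle+\sum_jb_{fj}\cdot\sqrt\ell\,Oe_j ,\qquad
(b_{fj})_i=\langle0,f|U|e_i\otimes y_j\rangle\quad(i\ge1).
\end{equation}
The first term tends to $\E W_f$. Any fixed corner of $\sqrt\ell\,O$ on
$e_0^\perp$ tends to a matrix of independent standard complex Gaussians \cite{PR}.
For given $U$, the sum is therefore asymptotically a circular Gaussian with
covariance $\sum_jb_{fj}\cdot b'^{*}_{f'j}$. Each term here is an $e_0e_0$ element
of $U(1\otimes|y_j\rangle\langle y'_j|)U^\dagger$ minus a product of two such
elements of $U$. These were just shown to become nonrandom, which proves (ii).

\section{Effective quark diagrams}

We now choose the quark-line types of Ref.~\cite{Z}. Crossed diagrams interchange
two antiquarks. Uncrossed diagrams annihilate one pair and create another:
\begin{align}
X|i\bar j;m\bar n\rangle&=|i\bar n;m\bar j\rangle,\nonumber\\
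F_1|i\bar j;m\bar n\rangle&=\delta_{in}\phi_i\sum_l\phi_l|l\bar j;m\bar l\rangle,
\qquad
F_2|i\bar j;m\bar n\rangle=\delta_{jm}\phi_j\sum_l\phi_l|i\bar l;l\bar n\rangle .
\end{align}
Here $\phi=(1,1,\epsilon)$, and $\epsilon$ suppresses strange pairs. The $F_i$
commute and obey $F_i^2=NF_i$ with $N=2+\epsilon^2$. Conjugation by $\tau_V$ or
$\cC_V$ exchanges $F_1$ and $F_2$, and $X^g$ equals $X$ or $\tau_VX$.

Annihilation requires the two mesons to overlap, so we let it act first. For
$0<z<1$ we take $\Gamma=F_1/N$ with rate $2r$. For $1<z<2$ we take $\Gamma=X$ with
rate $\kappa_c$ and $\Gamma=1$ with rate $\kappa-\kappa_c\ge0$. Put
\begin{equation}
\omega=\frac{1-e^{-r}}N,\qquad h=\frac{1-e^{-r/2}}N,\qquad
p=\frac{1-e^{-2\kappa_c}}2,\qquad J_i=1-hF_i .
\end{equation}
Then $\bar U=e^{-\kappa/2}J_1J_2$. By (i), the $PP$ block of $S$ is
$e^{-\kappa}(1-\omega F_1)(1-\omega F_2)$. In particular,
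\begin{equation}
S_{++}\equiv S(\pi^+\pi^+)=e^{-\kappa},\qquad
S(\pi^+\pi^-)=e^{-\kappa}(1-2\omega+2\omega^2).
\label{elastic}
\end{equation}
Thus $\kappa$ and $\omega$ are fixed by elastic $S$-wave scattering. As in
two-component duality \cite{FH}, the exotic channel has only Pomeron-like
absorption, and annihilation supplies the Reggeon-like part.

From now on the final mesons are pions and kaons. For every member of the
ensemble, the amplitude generated by a source $\eta\otimes v$ is
\begin{equation}
W_f=\langle f|\,a+cX+uF_1+dF_2+tF_1F_2\,|v\rangle ,
\label{five}
\end{equation}
where the five coefficients are linear in $\eta$ and independent of $f$ and $v$.
They can be written as
\begin{align}
a&=e^{-\kappa/2}\langle0|\eta\rangle+\xi_a, & c&=\xi_c,\nonumber\\
u&=-ha+\xi_++\xi_-, & d&=-ha+\xi_+-\xi_-, & t&=h^2a-2h\xi_++\xi_t .
\label{param}
\end{align}
The $\xi$'s have zero mean, and $\xi$'s of different type are uncorrelated. For
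two profiles $\eta,\eta'$ let
$G_\pm=L^{-1}\langle\eta'|(1\pm\tau_\Lambda)(1\pm\cC_\Lambda)|\eta\rangle$. Then
\begin{align}
\E\,\xi_a\xi_a'^*&=(1-p-e^{-\kappa})\,G_+, &
\E\,\xi_c\xi_c'^*&=p\,G_+,\nonumber\\
\E\,\xi_\pm\xi_\pm'^*&=\frac{(1-p)\,\omega}{2N}\,G_\pm, &
\E\,\xi_t\xi_t'^*&=\frac{(1-p)\,\omega^2}{N^2}\,G_+ .
\label{var}
\end{align}
The variables $\xi_\pm$ collect the intermediate states with $\cC=\pm1$. They are
the counterparts of $u_\pm$ in Ref.~\cite{Z}.

To derive (\ref{five}), note that the first stage of $U$ lies in the algebra
generated by $F_1,F_2$, and the second in that generated by $X,\tau_V$, with
coefficients acting on $\Lambda$. We have $\langle f|\tau_V=\langle f|$. Also
$\langle f|XF_i=0$, because $XF_i$ always produces the isoscalar meson
$\sum_l\phi_l\,l\bar l$. This leaves the five operators in (\ref{five}). They are
linearly independent: the transition $(s\bar s)\pi^+\to K^+\bar K^0$ isolates $c$,
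and elastic $\pi^+\pi^+$, $K^+\pi^-$, $\pi^-K^+$ and $\pi^+\pi^-$ scattering then
give $a$, $u$, $d$ and $t$.

To derive (\ref{var}) we solve (\ref{lind}). In the first stage the generator is
the sum of two commuting terms $r(\Pi m\Pi-\frac12\{\Pi,m\})$, with projectors
$\Pi=F_i/N$. Each term leaves the blocks diagonal in $\Pi$ unchanged and
multiplies the other two by $e^{-r/2}$. It therefore gives
\begin{equation}
m\to J_imJ_i+\frac\omega N\,F_imF_i .
\end{equation}
In the second stage $\tau_VX$ acts as $X$ between $\tau_V$-even states. The
generator is then $\kappa_c(XmX-m)$, which gives $m\to(1-p)m+pXmX$. Compose these
maps and subtract $\bar Um\bar U^\dagger$. Between pion and kaon states,
$\mathcal K(m)=\sum_j\rho_jO_jmO_j^\dagger$ with
\begin{equation}
\begin{array}{c|ccccc}
O_j&J_1J_2&X&F_1J_2&F_2J_1&F_1F_2\\ \hline
\rho_j&1-p-e^{-\kappa}&p&(1-p)\omega/N&(1-p)\omega/N&(1-p)\omega^2/N^2
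\end{array}
\end{equation}
Equation (\ref{cov}) becomes
\begin{equation}
\E\,\delta W_f\,\delta W'^*_{f'}=
\sum_{k,j}\frac{\langle\eta'|k_\Lambda|\eta\rangle}L\,\rho_j\,
\langle f|O_j|v\rangle\,\langle f'|k_VO_jk_V|v'\rangle^* .
\end{equation}
The operators $J_1J_2$, $X$ and $F_1F_2$ are unchanged by $k$ in this expression,
so their sum over $k$ gives $G_+$. The combinations $F_1J_2\pm F_2J_1$ are even
and odd under both $\tau$ and $\cC$, so they give $G_\pm/2$. Taking the $\xi$'s to
be the coefficients of these five operators in $\delta W$ yields (\ref{var}).
Expanding $J_i=1-hF_i$ yields (\ref{param}).

For $\epsilon=1$, applying (\ref{five}) to the sources (\ref{sources}) gives the
effective quark diagrams
\begin{align}
\tilde T&=a_T+c_C, & \tilde C&=a_C+c_T, & \tilde P&=a_P+u_T+3u_P,\nonumber\\
\tilde E&=d_T, & \tilde A&=d_C, & \widetilde{PA}&=2d_P+2t_T+6t_P ,
\label{diag}
\end{align}
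where the subscript names the profile. The formulas of Ref.~\cite{Z} are the
special case $(a,c,u,d,t)_Y=(1,2c_R,u_R,2d_R,0)\,Y$ for $Y=T,C,P$.

The parameters are now related. For any one profile, (\ref{param}) and (\ref{var})
give
\[
\Var d=h^2\Var a+\frac{(1-p)\,\omega\,(G_++G_-)}{2N},
\]
and the same for $u$. Since $p/(1-p)=\tanh\kappa_c$ and $\kappa_c\le\kappa$,
\begin{equation}
\boxed{\;\Var u=\Var d,\qquad
R^2\equiv\frac{\Var c}{\Var d}\le
\frac{N\tanh\kappa_c}{\omega}\,\frac{2G_+}{G_++G_-}
\le\frac{2N}\omega\,\frac{1-S_{++}^2}{1+S_{++}^2}\; }
\label{main}
\end{equation}
The first inequality is an equality up to the term $h^2\Var a$, which is below one
percent of $\Var d$ for the inputs of Sec.~\ref{sec:data}. The last expression
contains no weak amplitude. It is fixed by elastic scattering.

For large $L$ the whole distribution is known from (ii). Scale $\delta u$ and
$\delta d$ to unit variance and let $\varrho$ be their correlation. The form
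$|\delta u|^2-\zeta^2|\delta d|^2$ is then distributed as
$\lambda_+x_++\lambda_-x_-$, where $x_\pm$ are independent unit exponentials,
$\lambda_++\lambda_-=1-\zeta^2$ and $\lambda_+\lambda_-=-\zeta^2(1-\varrho^2)$. It
is positive with probability $\lambda_+/(\lambda_+-\lambda_-)$. For $\zeta>1$,
\begin{align}
{\rm Prob}\big(|\delta u|>\zeta|\delta d|\big)
&=\frac12\left[1-\frac{\zeta^2-1}{\sqrt{(\zeta^2+1)^2-4\zeta^2\varrho^2}}\right]
\le\frac1{1+\zeta^2},\nonumber\\
{\rm Prob}\big(|c|>\zeta R\,|\delta d|\big)&=\frac1{1+\zeta^2}.
\label{tail}
\end{align}
The second line is the same calculation with $\varrho=0$. A cancellation between
the $\cC=\pm1$ states in $d$, as invoked in Ref.~\cite{Z}, remains possible.
Equation (\ref{tail}) bounds its probability, whatever the SD profile.

\section{$SU(3)_F$ breaking}

Equations (\ref{five})--(\ref{var}) hold for every $\epsilon$. Acting on the
sources (\ref{sources}) shows that the effective diagrams survive this breaking.
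They acquire only factors that depend on the flavors $l,m$ of the created pairs
and on the flavor $x$ of the annihilated pair. The amplitudes $\tilde T$ and
$\tilde C$ are unchanged, and
\begin{align}
\tilde P_l&=a_P+\phi_l\,[u_T+(2+\epsilon)u_P], &
\tilde A_l&=\phi_l\,d_C,\nonumber\\
\widetilde{PA}_{lm}&=\phi_x\,[(\phi_l+\phi_m)d_P+2\phi_l\phi_m\hat t\,], &
\tilde E_l&=\phi_x\phi_l\,d_T ,
\end{align}
where $\hat t=t_T+(2+\epsilon)t_P$. Unlike in Ref.~\cite{Z}, the interchange $X$
is flavor blind here. A flavor-dependent interchange is covered by (\ref{cov}),
but not by these closed forms.

As in Ref.~\cite{Z}, take $U$ and the profiles to be the same for $B^0_d$ and
$B^0_s$. Put $A_0=\tilde T+\tilde P_u$ and
\[
Y_n=d_T+2d_P+2\hat t,\qquad Y_s=\epsilon d_T+(1+\epsilon)d_P+2\epsilon\hat t .
\]
With CKM factors removed,
\begin{align}
W(B^0_d\to K^+\pi^-)&=A_0, & W(B^0_s\to K^-\pi^+)&=A_0,\nonumber\\
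W(B^0_d\to\pi^+\pi^-)&=A_0+Y_n, & W(B^0_s\to K^+K^-)&=A_0+\epsilon Y_s,\nonumber\\
W(B^0_d\to K^+K^-)&=Y_s, & W(B^0_s\to\pi^+\pi^-)&=\epsilon Y_n .
\label{six}
\end{align}
Thus these FSI preserve the $U$-spin relation of the $K\pi$ pair exactly, while
breaking it for the other two pairs. Strange-pair suppression hides the up penguin
$u_T$ in $B^+\to K^+\bar K^0$, as observed in Ref.~\cite{Z}. It does not affect
the equality of variances in (\ref{main}).

\section{Comparison with $B\to PP$ branching ratios}
\label{sec:data}

This section contains estimates, not exact results or a fit. It uses the following
inputs.

At $\sqrt s=m_B$, $S_{++}\simeq0.7$ \cite{SW}, so $\kappa\simeq0.36$. The Regge
fit of Ref.~\cite{PY} gives $\sigma(\pi^+\pi^+)\simeq12.7$ mb and
$\sigma(\pi^+\pi^-)-\sigma(\pi^+\pi^+)\simeq2.9$ mb. If both have the same
momentum-transfer dependence, (\ref{elastic}) gives $\omega\simeq0.05$. Adding
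$\alpha'\ln s\simeq3$ GeV$^{-2}$ to the amplitude slope of $3.6$ GeV$^{-2}$
\cite{SW} for the Reggeon gives $\omega\simeq0.03$. A more peripheral Reggeon
would lower $\omega$ further and raise $R$.

In the dual parton model \cite{DPM}, nondiffractive collisions produce two chains
in which the valence quarks have changed partners. Inelastic crossed diagrams
therefore have Pomeron strength, although elastic ones do not. We take $\kappa_c$
between $0.7\kappa$ and $\kappa$, and the usual strangeness suppression
$\epsilon^2=0.3$. We also set $G_+=G_-$, as suggested by the equal inclusive
strengths of the vector and axial currents. Equation (\ref{main}) then gives
\begin{equation}
R\simeq3.4-5.1 .
\end{equation}

Finally, we give the tree and penguin sources the same relative strength,
$\Var d_T/|\tilde T|^2=\Var d_P/|\tilde P|^2=\nu$. One real number $\nu$ then sets
the size of all these fluctuations.

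We quote branching ratios \cite{PDG} in units of $10^{-6}$, include CKM factors in
the amplitudes, and use primes for $|\Delta S|=1$. The $K\pi$ rates give
$|\tilde P'|^2\simeq21$, hence $|\tilde P|^2\simeq0.9$. Tree--penguin interference
drops out of CP-averaged $\Delta S=0$ rates because $\alpha\simeq90^\circ$. The
$\pi^+\pi^-$ rate of $5.4$ then gives $|\tilde T|^2\simeq4.5$. To leading order in
$\omega$, and neglecting the small tree term in the $B^0_s$ decay, (\ref{six})
gives
\begin{align}
\E\,\mathcal B(B^0_d\to K^+K^-)&\simeq
\nu\,[\epsilon^2|\tilde T|^2+(1+\epsilon)^2|\tilde P|^2]\simeq3.5\,\nu,\nonumber\\
\E\,\mathcal B(B^0_s\to\pi^+\pi^-)&\simeq4\epsilon^2\nu\,|\tilde P'|^2\simeq25\,\nu .
\end{align}
The measured values, $0.078$ and $0.72$, correspond to $\nu=0.022$ and
$\nu=0.029$. Individual rates fluctuate by order one, so the closeness of these
two values is partly accidental. With $\nu\simeq0.025$, the root mean square
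values are
\begin{equation}
|u_T/\tilde T|\simeq0.16,\qquad |c_T/\tilde T|\simeq0.5-0.8 .
\label{pred}
\end{equation}
Calibrating on only two rates leaves a further uncertainty of about 40\%.

The $\pi^0\pi^0$ rate, $(|\tilde C|^2+|\tilde P|^2)/2\simeq1.5$, was not used
above. It requires $|\tilde C/\tilde T|\simeq0.7$, within the range (\ref{pred}).
A large color-suppressed amplitude with a large strong phase and a small
annihilation amplitude thus arise together. Their ratio reflects the ratio of
Pomeron to Reggeon absorption.

The same inputs give fluctuations of $30-50\%$ in $a_T$. They also give a singlet
penguin $c_P$ of the same relative size as $c_T$. Both are large and offer ways to
falsify the model. We have not confronted it with the $\eta$, $\eta'$ or vector
modes.

We make no new fit of $\gamma$. Note, however, that the large parameter $c$ enters
$B^+\to\pi^+\pi^0$ and the isospin-$3/2$ $K\pi$ amplitude in the same combination
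$\tilde T+\tilde C$, for every $\epsilon$. It therefore drops out of the
Neubert--Rosner determination of $\gamma$ \cite{NR}. What remains is the admixture
of the phase $\gamma$ in $B^+\to K^0\pi^+$. Its typical relative size is
$0.16\,|\tilde T'/\tilde P'|\simeq0.017$, corresponding to a direct CP asymmetry of
about 2\%.

\section{Charming penguins}

Charmed intermediate states can be included formally as a fourth flavor, with
$\phi_c=\epsilon_c$ and $N=2+\epsilon^2+\epsilon_c^2$. The derivations are
unchanged. The source $|c\bar x;q\bar c\rangle$ reaches pions and kaons only
through $F_1$ and $F_1F_2$. It adds $\epsilon_c\phi_lu_{cc}$ to $\tilde P_l$ and
$\epsilon_ct_{cc}$ to $\hat t$, with variances given by (\ref{param}) and
(\ref{var}) for its own profile.

Charming penguins thus reach the annihilation modes only through double
annihilation, whose variance carries an extra power of $\omega$. Those modes
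constrain them only weakly. If they dominate $\tilde P$, the tree source should be
calibrated on $B^0_d\to K^+K^-$ alone.

\section{Conclusions}

The sum over inelastic channels in $B\to PP$ has been carried out to all orders in
an exactly unitary ensemble with quark-line structure. The solution (\ref{cov})
needs neither weak FSI, nor $SU(3)_F$ symmetry, nor proportional SD profiles. With
strange-pair suppression of any size, it still takes the form of effective quark
diagrams.

The three free complex parameters of Ref.~\cite{Z} are replaced by variables with
a known joint distribution. The up-penguin and annihilation parameters have equal
variance, and the crossed parameter is bounded in terms of them by elastic
scattering. In this statistical sense $B^0_d\to K^+K^-$ and $B^0_s\to\pi^+\pi^-$
do determine the size of light-quark FSI. The size they indicate is that required
by $B^0_d\to\pi^0\pi^0$.

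The predictions are probabilities, not strict bounds. The ensemble treats all
inelastic channels alike and omits the real part of the elastic amplitude. It also
omits the coherent cancellations that lead to factorization in the heavy-quark
limit \cite{BBNS}. Whether it describes QCD at the physical $B$ mass is left to
further comparison with data.

\end{document}
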